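\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Assu}{Assumption}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fa}{F_{\rm av}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\begin{flushleft}
{\Large\bf Modified scattering operator for nonlinear Klein--Gordon equations with critical homogeneous nonlinearities}
\end{flushleft}
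\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Klein--Gordon equations in dimensions $d\le3$ whose nonlinearity is Hamiltonian and homogeneous of the long-range critical degree $1+2/d$. The model is $\pm|u|^{2/d}u$, with $u$ real or complex. For $d=2,3$, the work of Masaki, Segata and Uriya treats the final state problem but not the initial value problem. We prove that small localized data yield solutions that decay at the linear rate and exhibit modified scattering. We also construct the modified scattering operator. The proof measures regularity of fractional order along the Poincar\'e group, in a weighted norm on the whole of space-time.
\end{abstract}

\begin{flushleft}
2020 \textit{Mathematics Subject Classification}: 35L71, 35B40, 35P25.

\textit{Key words and phrases}: nonlinear Klein--Gordon equation; long-range scattering; modified scattering operator
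\end{flushleft}

\section{Introduction}
\subsection{Setting and background}

Our subject is the equation
\begin{equation}\label{KG}\tag{NLKG}
Pu=F(u),\qquad P=\partial_t^2-\Delta+1,
\end{equation}
for $u\colon\R^{1+d}\to\R^n$, where $d=1,2,3$ and $n\ge1$. The nonlinearity is homogeneous of degree $1+p$, where
\[p=2/d.\]
Free waves decay like $|t|^{-d/2}$, so $|u|^p$ acts as a potential of size $|t|^{-1}$. This degree therefore separates the short range from the long range. For higher degrees, global existence and scattering for small data are studied in \cite{St,LSo,GL,HN09a}. At the critical degree, solutions of the model equation are in general not asymptotically free \cite{Gl,Ma}, and some structure is needed to exclude blow-up \cite{KT}.

Three questions arise. The \emph{final state problem} asks for a solution with prescribed asymptotics as $t\to-\infty$. The \emph{initial value problem} asks for the asymptotics of a given solution as $t\to+\infty$. If the solutions produced in the first problem can be treated in the second, one obtains the \emph{modified scattering operator}.

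For the cubic equation in $d=1$, the initial value problem is solved in \cite{De,LS1,HN08,Su} and the final state problem in \cite{LS2,HN09b}. Quadratic polynomials in $d=2$ are treated in \cite{OTT,DFX}. These works concern smooth nonlinearities. For $|u|^{2/d}u$ in $d=2,3$, the final state problem was solved by Masaki and Segata \cite{MS2,MS3} for real solutions, and by Masaki, Segata and Uriya \cite{MSU} for complex solutions in $d=2$. To our knowledge, neither the decay rate $t^{-d/2}$ nor the asymptotics is known for the initial value problem in these cases, even for data in $C_0^\infty$. The modified scattering operator is then unavailable as well. The obstacle is that $F$ is not $C^2$, while a real solution passes through zero twice in every period.

For Schr\"odinger equations the modified scattering operator is known \cite{Ca,HN06}, and there is recent progress on the final state problem \cite{KMz,SW}. Kawamoto and Miyazaki \cite{KM} constructed the operator in the presence of a time-decaying harmonic potential. They measure the solution by a fractional power $|J|^\beta$ of the Galilean generator with $d/2<\beta<1+p$. This order is high enough for pointwise decay and low enough for the nonlinearity. We carry this idea over to \eqref{KG} and answer all three questions for small data.

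\subsection{Main results}

\begin{Assu}
$F=\nabla G$, where $G\in C^3(\R^n\setminus\{0\};\R)$ and $G(su)=s^{2+p}G(u)$ for $s>0$.
\end{Assu}

No sign or parity is imposed. Since $p\ge2/3$, we have $F\in C^1(\R^n)$ and
\begin{equation}\label{F}
|F'(u)|\lesssim|u|^p,\qquad |F'(u)-F'(v)|\lesssim(|u|+|v|)^{p-2/3}|u-v|^{2/3}.
\end{equation}

\begin{Def}
A \emph{solution} is a distributional solution in $C(\R;H^1)\cap C^1(\R;L^2)$ that is bounded on $I\times\R^d$ for every bounded interval $I$.
\end{Def}

By the energy inequality, a solution is determined by its Cauchy data. To describe the asymptotics, let $\Phi_s$ be the flow on $\C^n$ of
\[
\partial_sa=-i\Fa(a),\qquad \Fa(a)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}F(\Re(e^{i\theta}a))\,d\theta .
\]
Along this flow $\partial_s|a|^2=\pi^{-1}\int_0^{2\pi}\partial_\theta G(\Re(e^{i\theta}a))\,d\theta=0$, so $|\Phi_s(a)|=|a|$. Write $z=(t,x)$ and $r=|x|$. In the region $|t|>r$ put
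\[
\tau=\sqrt{t^2-r^2},\qquad \xi=x/\tau,\qquad \Lambda=\J\xi=|t|/\tau .
\]
For $a\colon\R^d\to\C^n$, define
\[
u_{\rm p}[a](z)=\tau^{-d/2}\Re\big(e^{i\tau}\Phi_{\log\tau}(a(\xi))\big)\ \text{ if }|t|>r,\qquad u_{\rm p}[a](z)=0\ \text{ otherwise}.
\]
Let $B_\ep$ be the set of $a\in C^2(\R^d;\C^n)$ with $|\partial^\gamma a(\xi)|\le\ep\J\xi^{-10}$ for $|\gamma|\le2$. Below, $\nu>0$ is an absolute constant and $\ep_0=\ep_0(d,F)>0$ is small.

\begin{Thm}[Final state problem]\label{T1}
Let $\ep\le\ep_0$ and $a_-\in B_\ep$. Then \eqref{KG} has exactly one solution such that $\J z^{d/2+\nu}|u-u_{\rm p}[a_-]|$ is bounded for $t\le-1$. This bound is $O(\ep)$, and
\begin{equation}\label{decay}
|u(z)|\lesssim\ep\J z^{-d/2}\qquad\text{on }\R^{1+d}.
\end{equation}
\end{Thm}

\begin{Cor}
The modified wave operator $\mathcal W_-\colon a_-\mapsto(u(0),\partial_tu(0))$ is defined on $B_{\ep_0}$.
\end{Cor}

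\begin{Thm}[Modified scattering for the initial value problem]\label{T2}
Suppose that
\[\|\J x^3u_0\|_{H^3}+\|\J x^3u_1\|_{H^2}\le\ep\le\ep_0 .\]
Then \eqref{KG} has a global solution with data $(u_0,u_1)$ at $t=0$, and it satisfies \eqref{decay}. There is a unique continuous function $a_+$ such that
\begin{equation}\label{asym}
|a_+(\xi)|\lesssim\ep\J\xi^{-d/2-\nu},\qquad |u(z)-u_{\rm p}[a_+](z)|\lesssim\ep\J z^{-d/2-\nu}\quad(t\ge1).
\end{equation}
The analogous statement holds for $t\le-1$.
\end{Thm}

\begin{Thm}[Modified scattering operator]\label{T3}
For the solution in Theorem \ref{T1} there is a unique continuous $a_+$ satisfying \eqref{asym}. The resulting map
\[
\mathcal S\colon B_{\ep_0}\ni a_-\mapsto a_+\in C\cap L^2\cap L^\infty
\]
is injective.
\end{Thm}

\begin{Rem}
If $n=1$ and $F(u)=\eta|u|^pu+\eta'|u|^{1+p}$, then
\[
u_{\rm p}[a]=\tau^{-d/2}\Re\big(a\,e^{i\tau-i\kappa|a|^p\log\tau}\big),\qquad \kappa=\frac\eta{2\pi}\int_0^{2\pi}|\cos\theta|^{2+p}d\theta .
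\]
For $d=2$ this gives $\kappa=4\eta/(3\pi)$. The complex equation is the case $n=2$, $G=\eta|u|^{2+p}/(2+p)$. The error in \eqref{asym} is $O(t^{-\nu})$ in $L^2_x$ and $O(t^{-d/2-\nu})$ in $L^\infty_x$. By Lemma \ref{L:uniq} below, $a_+=0$ only if $u=0$, so the rate \eqref{decay} is sharp.
\end{Rem}

\begin{Rem}
The weights and exponents are not optimized, and we do not claim that $a_+$ is as regular as $a_-$. Large data and dimensions $d\ge4$ are not treated.
\end{Rem}

\subsection*{Notations}
We write $\J z=(1+|z|^2)^{1/2}$, $\partial=(\partial_t,\nabla)$ and $\|f\|_*=\sup\J z^{d/2}|f(z)|$. Implicit constants depend only on $d$ and $F$ unless stated otherwise. We fix
\[
\beta=\tfrac85,\qquad\alpha=\tfrac{33}{20},\qquad\mu=\tfrac16,\qquad\delta=10^{-4},\qquad\nu=\delta/2,
\]
so that $d/2<\beta<\alpha<5/3\le1+p$. The space $C^\alpha$ is $C^{1,\alpha-1}$. Fix $\chi\in C_0^\infty(\R^{1+d};[0,1])$ equal to $1$ near $0$, and set $\chi_s(z)=\chi(z/s)$ and $\chi_\infty=1$.

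\subsection{Strategy of the proof}

We take three ideas from \cite{KM}: regularity of order $\beta\in(d/2,1+p)$ along a symmetry, a norm in which the low order part decays faster than the high order part, and a contraction argument in the low order norm only. The last goes back to Kato \cite{Ka}.

The counterparts of $J$ are the Lorentz boosts. They contain $\partial_t$, so their fractional powers do not act on a time slice. We use second differences along the Poincar\'e group instead, measured in a norm on $\R^{1+d}$. The weight in this norm, in the spirit of Alinhac \cite{Al}, forces decay in the past cone and permits slow growth in the future cone. Thus one fixed point argument covers both cones and the region between them. Outside the cones, decay follows because $P$ is elliptic modulo the boosts. This lets us avoid comparing the range of $\mathcal W_-$ with the data space of Theorem \ref{T2}.

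The slow growth is removed by reducing \eqref{KG} to an ordinary differential equation along timelike rays, as in \cite{Kl,De,LS1}. That reduction needs two boost derivatives, which our solutions need not have. We therefore apply it to an average of $u$ over group elements of size $\tau^{-1/4}$. Fractional regularity on hyperboloids was used earlier in the short-range case; see \cite{GL}.

\subsection{Organization of this paper}
Section \ref{S2} contains the linear, nonlinear and ordinary differential estimates. Section \ref{S3} constructs the wave operator, assuming an a priori estimate along rays. Section \ref{S4} proves that estimate and then Theorems \ref{T2} and \ref{T3}. The appendix treats the local solution near $t=0$.

\section{Preliminaries}\label{S2}

\subsection{Weighted energy estimates}

Let $\phi=\arsinh(t+r)+\arsinh(t-r)$ and $\omega_\lambda=e^{\lambda\phi/2}$ for $0<\lambda\le1$. Since $\partial_t\phi-|\nabla\phi|=2\J{|t|+r}^{-1}$, we have
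\begin{equation}\label{om}
\partial_t\phi-|\nabla\phi|\ge\J z^{-1},\qquad \J z^{-\lambda}\lesssim\omega_\lambda\lesssim\J z^{\lambda},\qquad \omega_\lambda\lesssim\J z^{-\lambda/2}\ \text{ for }t\le-r.
\end{equation}
Define three spaces by the norms
\begin{gather*}
\|f\|_{\cY_\lambda}=\|\J z^{-1/2}\omega_\lambda^{-1}f\|_{L^2(\R^{1+d})},\qquad \|f\|_{\cN_\lambda}=\|\J zf\|_{\cY_\lambda},\\
\|f\|_{\cX_\lambda}=\|f\|_{\cY_\lambda}+\|\partial f\|_{\cY_\lambda}+\|Pf\|_{\cN_\lambda}.
\end{gather*}

\begin{Lem}\label{L:en}
Let $\lambda\in\{\delta,\mu\}$.
\begin{enumerate}
\item[(i)] The retarded solution operator $\mathcal R$ of $P$ extends to a bounded map $\cN_\lambda\to\cX_\lambda$.
\item[(ii)] If $f\in\cX_\lambda$ is smooth and $\sigma\in C^1(\R^d)$ satisfies $|\nabla\sigma|\le1$, then
\[\|(\omega_\lambda^{-1}f)(\sigma(x),x)\|_{L^2_x}\lesssim\|f\|_{\cX_\lambda}.\]
If $\sigma$ is constant, the same bound holds with $\partial f$ on the left.
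\end{enumerate}
\end{Lem}

\begin{proof}
Put $e=\frac12(|f|^2+|\partial f|^2)$ and $m_j=f_t\cdot\partial_jf$. Then $|m|\le e-\frac12|f|^2$ and $\partial_te-\nabla\cdot m=f_t\cdot Pf$. Multiply by $\varphi\omega_\lambda^{-2}$ with $\varphi\ge0$, and integrate over $\{t\le\sigma(x)\}$. By \eqref{om},
\[
\int_{t=\sigma}\varphi\omega_\lambda^{-2}(e+m\cdot\nabla\sigma)\,dx+\lambda\iint\frac{\varphi\omega_\lambda^{-2}e}{\J z}\le\iint\omega_\lambda^{-2}\big(\varphi|f_t||Pf|+2|\partial\varphi|e\big).
\]
For (i), take $f=\mathcal Rg$ with $g\in C_0^\infty$, $\varphi=1$, and a constant $\sigma\to\infty$. Then use the Cauchy--Schwarz inequality and density. For (ii), take $\varphi=\chi_s$, note that $|\partial\chi_s|\lesssim\J z^{-1}$, and let $s\to\infty$.
\end{proof}

\subsection{Fractional regularity along the Poincar\'e group}

Let $\mathfrak g$ be the real span of $\partial_t$, $\partial_j$, $L_j=t\partial_j+x_j\partial_t$ and $\Omega_{jk}=x_j\partial_k-x_k\partial_j$. We write $\Gamma^k$ for a product of $k$ of these fields, and sum over all such products inside norms. For $K\in\mathfrak g$, with time-one flow $e^K$, put
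\[
T_Kf=f\circ e^K,\qquad D_K=T_K-1,\qquad D_K^2=T_K+T_{-K}-2 .
\]
Since $L_j(t\pm r)=\pm(x_j/r)(t\pm r)$, we have $|\Gamma\arsinh(t\pm r)|\le1$. We normalize the Euclidean norm on $\mathfrak g$ so that $\{|K|\le2\}$ is an exponential chart whose elements change $\arsinh(t\pm r)$ by at most $1/10$.

Bounded sets of Poincar\'e transformations preserve $\J z$ and $\omega_\lambda$ up to constant factors. They commute with $P$ and $\mathcal R$, and act boundedly on each of the three spaces. If $E$ is one of these spaces, we set
\[
\|f\|_{E^\beta}=\|f\|_E+\sup_{0<|K|\le1}|K|^{-\beta}\|D_K^2f\|_E .
\]
Then $\mathcal R\colon\cN_\delta^\beta\to\cX_\delta^\beta$ is bounded. Conjugation by a bounded time translation changes $|K|$ by a bounded factor, so such translations are bounded on $E^\beta$.

Choose an even $\psi\in C_0^\infty(\{|K|<1\})$ with integral $1$, and put $S_h=\int\psi(K)T_{hK}\,dK$ for $0<h\le1$. This operator commutes with $P$.

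\begin{Lem}\label{L:dec}
Let $\|f\|_{E^\beta}\le1$. Then $\|D_Kf\|_E\lesssim|K|$ for $|K|\le1$. Moreover $f=\sum_Nf_N$, with $N=1,2,4,\dots$, where each $f_N$ is smooth and
\[\|\Gamma^kf_N\|_E\lesssim N^{k-\beta}\qquad(0\le k\le4).\]
For continuous $f$ we also have
\begin{equation}\label{Sh}
|\Gamma^kS_hf(z)|\lesssim h^{-k}\sup_{|K|\le h}|T_Kf(z)|\qquad(0\le k\le4).
\end{equation}
\end{Lem}

\begin{proof}
We use the identity behind Marchaud's inequality,
\begin{equation}\label{Mar}
D_{2K}=2D_K+T_KD_K^2 .
\end{equation}
As $\beta>1$, it shows that $2^jD_{2^{-j}K}f$ converges in $E$. The limit is $Kf$, and
\begin{equation}\label{Tay}
\|T_Kf-f-Kf\|_E\lesssim|K|^\beta .
\end{equation}
Taking $|K|=1$ and using linearity in $K$, we get $\|Kf\|_E\lesssim|K|$. This proves the first claim.

Next, $e^K\circ e^{s\Gamma}=e^{K(s)}$ with $K'(0)=\Xi(K)\Gamma$, where $\Xi$ is smooth and $\Xi(0)$ is the identity. Integration by parts in $K$ gives, for $k\ge1$,
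\[
\Gamma^kS_hf=h^{-k}\int\psi_{k,h}(K)T_{hK}f\,dK,\qquad \int\psi_{k,h}=0,\qquad\psi_{k,h}=(-\partial_K)^k\psi+O(h).
\]
Here $\partial_K^k$ is taken in the directions of the $k$ fields. This yields \eqref{Sh}. Inserting \eqref{Tay}, we find in $E$ that
\[
\Gamma^kS_hf=\Gamma^kf+O(h^{\beta-k})\quad(k=0,1),\qquad \Gamma^kS_hf=O(h^{\beta-k})\quad(k\ge2).
\]
It remains to put $f_1=S_1f$ and $f_N=(S_{1/N}-S_{2/N})f$ for $N\ge2$.
\end{proof}

\subsection{Pointwise estimates}

\begin{Lem}\label{L:pt}
Let $\|f\|_{\cX_\delta^\beta}\le1$, $R_0\ge0$ and $0<|K|\le1$. Then $f$ is continuous and, with constants depending on $R_0$,
\begin{align}
|f(z)|+|K|^{-1/10}|D_Kf(z)|&\lesssim\J z^{-d/2}\omega_\delta(z)&&\text{if }|t|\ge r-R_0,\label{int}\\
|f(z)|&\lesssim\J z^{-d/2-1/50}&&\text{if }r\ge|t|-R_0.\label{ext}
\end{align}
\end{Lem}

\begin{proof}
Let $y$ be smooth with $\|\Gamma^ky\|_{\cX_\delta}\le N^k$ for $k\le3$. By Lemma \ref{L:dec}, this applies to $cN^\beta f_N$ and to $cN^{\beta-1}\Gamma f_N$ for some $c>0$. Fix $z_0=(t_0,x_0)$.

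\emph{Step 1: $|t_0|\ge|x_0|+1$.} Parametrize the hyperboloid $\tau=\tau(z_0)$ through $z_0$ by $x$. On it $L_j=t\,\partial_{x_j}$. On the ball $|x-x_0|\le|t_0|/(4N)$, the quantities $|t|$, $|t|-r$ and $\omega_\delta$ are comparable to their values at $z_0$. The embedding $H^2\subset L^\infty$ scaled to this ball, together with Lemma \ref{L:en}(ii), gives
\[
|y(z_0)|\lesssim N^{d/2}\J{z_0}^{-d/2}\omega_\delta(z_0).
\]
By time translation this holds whenever $|t_0|\ge|x_0|-R_0$, for any fixed $R_0$. Since $\beta-d/2\ge1/10$, we obtain
\[
|f_N|\lesssim N^{-1/10}\J z^{-d/2}\omega_\delta,\qquad |D_Kf_N|\lesssim\min(1,N|K|)N^{-1/10}\J z^{-d/2}\omega_\delta .
\]
Summing over $N$ proves continuity and \eqref{int}.

\emph{Step 2: $R:=|x_0|\ge|t_0|+1$.} In this step $\|\cdot\|$ is the $L^2$ norm on
\[\Sigma=\{t=t_0,\ \max(|t_0|,R/2)\le r\le2R\}.\]
Put $L=t\partial_r+r\partial_t=\sum_j(x_j/r)L_j$ and $q=1-t^2/r^2$. For smooth $g$,
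\[
g_{tt}-g_{rr}=-qg_{rr}+r^{-1}Lg_t-tr^{-2}Lg_r .
\]
The remaining terms of $\Delta g$ are bounded by $Cr^{-1}(|\nabla g|+|\nabla\Omega g|)$. Hence on $\Sigma$
\begin{equation}\label{ell}
|g-qg_{rr}|\lesssim|Pg|+R^{-1}(|\partial g|+|\partial\Gamma g|).
\end{equation}
Let $I_0=R^\delta\|g\|_{\cX_\delta}$ and $I_1=I_0+R^\delta\|\Gamma g\|_{\cX_\delta}$. Lemma \ref{L:en}(ii) gives $\|g\|+\|\partial g\|\lesssim I_0$ and $\|\partial\Gamma g\|\lesssim I_1$. Transporting $\Sigma$ by the flow of $r^{-1}L$ for time $R/10$, we also get
\[
\|Pg\|^2\lesssim R^{-1}\iint_{|z|\sim R}\big(|Pg|^2+|P\Gamma g|^2\big)\lesssim R^{-2}I_1^2 .
\]

Choose $\varphi(r)\in[0,1]$ supported in $[R/2,2R]$, equal to $1$ on $[R,3R/2]$, with $|\varphi'|\lesssim R^{-1}$. Integrate $\varphi^2g\cdot(g-qg_{rr})$ by parts over $\Sigma$. There is no boundary term, because $q=0$ at $r=|t_0|$. Since $|\partial_r(\varphi^2qr^{d-1})|\lesssim R^{-1}\varphi r^{d-1}$, \eqref{ell} implies
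\[
\|\varphi g\|+\|\varphi q^{1/2}g_r\|\lesssim R^{-1}I_1 .
\]
On $[R,3R/2]$ we have $q\gtrsim R^{-1}$. The one-dimensional Sobolev inequality on this interval therefore gives
\[
\int_{t=t_0,\,r=R}|g|^2\,dS\lesssim R^{-1}I_1\min(I_0,R^{-1/2}I_1).
\]
Apply this to $g=\Omega^ky$ with $k\le2$, and use the Sobolev inequality on a spherical cap of radius $R/N$. (For $d=1$ only $k=0$ is needed.) The result is
\[
|y(z_0)|\lesssim R^\delta(N/R)^{d/2}\min(1,NR^{-1/2})^{1/2}\le N^{d/2+1/20}R^{-d/2-1/40+\delta}.
\]
Since $\beta>d/2+1/20$, we may sum over $N$. This proves \eqref{ext} for $r\ge|t|+1$. The general case follows by time translation, and by \eqref{int} on bounded sets.
\end{proof}

\subsection{Nonlinear estimates}

We shall solve $Pu=F(u)+g$ in the form $u=U+v$. The equation for $v$ is
\begin{equation}\label{veq}
Pv=H(v)+\mathcal E,\qquad H(v)=F(U+v)-F(U),\qquad\mathcal E=F(U)-PU+g .
\end{equation}

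\begin{Def}
The pair $(U,g)$ is \emph{admissible of size $\ep$} if $U\in C^1$ is supported in $\{t\le-r-4\}$, $g=0$ for $t>0$, and for $0<|K|\le1$
\begin{gather}
\|U\|_*\le\ep,\qquad |K|^{-1}|D_KU|+|K|^{-\alpha}|D_K^2U|\le\ep\J z^{-d/2+\delta},\label{A1}\\
\|\mathcal E\|_{\cN_\mu}+\|\mathcal E\|_{\cN_\delta^\beta}\le\ep.\label{A2}
\end{gather}
\end{Def}

\begin{Lem}\label{L:nl}
Let $(U,g)$ be admissible of size $\ep\le M\le1$, and let $\|v\|_*,\|v'\|_*\le M$. Then
\begin{align}
\|H(v)-H(v')\|_{\cN_\lambda}&\lesssim M^p\|v-v'\|_{\cY_\lambda}\qquad(\lambda=\delta,\mu),\label{lo}\\
\|H(v)\|_{\cN_\delta^\beta}&\lesssim M^p\big(\|v\|_{\cY_\delta^\beta}+\|v\|_{\cY_\mu}+\ep\big).\label{hi}
\end{align}
\end{Lem}

\begin{proof}
Estimate \eqref{lo} follows from \eqref{F} and $dp/2=1$. For \eqref{hi}, let $h=|K|\le1$ and $\mathcal O=\{t\le-r,\ \J z\ge h^{-20}\}$. On $\mathcal O$, \eqref{om} gives
\[\omega_\delta^{-1}=\omega_{\mu-\delta}\,\omega_\mu^{-1}\lesssim h^\beta\omega_\mu^{-1}.\]
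So \eqref{lo} bounds the contribution of $\mathcal O$ to $\|D_K^2H(v)\|_{\cN_\delta}$ by $Ch^\beta M^p\|v\|_{\cY_\mu}$.

Off $\mathcal O$ we estimate $F(U+v)$ and $F(U)$ separately. Put $Q(f)=M^{-2/3}\J z^{d/3}|f|^{5/3}$. If $\|u\|_*\le2M$, then Taylor's formula and \eqref{F} give
\begin{equation}\label{chain}
|D_K^2F(u)|\lesssim M^p\J z^{-1}\big(|D_K^2u|+Q(D_Ku)+Q(D_{-K}u)\big).
\end{equation}
By \eqref{A1}, the terms $|D_K^2U|$ and $Q(D_{\pm K}U)$ are $O(\ep h^\alpha\J z^{-d/2+2\delta})$. They vanish unless $t\le-r$. Hence their $\cY_\delta$ norm off $\mathcal O$ is $O(\ep h^{\alpha-60\delta})=O(\ep h^\beta)$.

It remains to bound $Q(D_{\pm K}v)$. The quantity $\|f\|_Q=\|Q(f)\|_{\cY_\delta}^{3/5}$ is a weighted $L^{10/3}$ norm, on which the $T_K$ are uniformly bounded. Since $Q(f)\lesssim|f|$ when $\|f\|_*\lesssim M$, we have
\[
\|v\|_Q\lesssim\|v\|_{\cY_\delta^\beta}^{3/5},\qquad \|D_K^2v\|_Q\lesssim h^{3\beta/5}\|v\|_{\cY_\delta^\beta}^{3/5}.
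\]
By \eqref{Mar}, $\|D_Kv\|_Q\le\frac12\|D_{2K}v\|_Q+C\|D_K^2v\|_Q$. Iterate until $2^jh>1/2$. As $3\beta/5<1$, this gives $\|D_Kv\|_Q\lesssim h^{3\beta/5}\|v\|_{\cY_\delta^\beta}^{3/5}$. In other words, $\|Q(D_Kv)\|_{\cY_\delta}\lesssim h^\beta\|v\|_{\cY_\delta^\beta}$.
\end{proof}

We also record that, uniformly in $s\ge1$,
\begin{equation}\label{prod}
\|\chi_sv\|_{\cY_\delta^\beta}\lesssim\|v\|_{\cY_\delta^\beta}.
\end{equation}
This follows from the identity
\[D_K^2(\chi_sv)=\chi_sD_K^2v+vD_K^2\chi_s+\textstyle\sum_\pm D_{\pm K}\chi_s\,D_{\pm K}v,\]
the bounds $|\Gamma^k\chi_s|\lesssim1$, and Lemma \ref{L:dec}.

\subsection{The equation along rays}

Let $\Delta_H=\sum_jL_j^2-\sum_{j<k}\Omega_{jk}^2$. In the variable $\xi$, it is a second order operator with smooth coefficients of size $O(\Lambda^2)$. For $f=\tau^{-d/2}w$ in $|t|>r$,
\begin{equation}\label{hyp}
\tau^{d/2}Pf=\ddot w+w-\tau^{-2}\big(\Delta_H+\tfrac{d(d-2)}4\big)w,\qquad\tau^{d/2}F(f)=\tau^{-1}F(w),
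\end{equation}
where a dot denotes $\partial_\tau$. In terms of $Z=w-i\dot w$, the equation $\ddot w+w=\tau^{-1}F(w)+e$ reads
\begin{equation}\label{ode}
\dot Z=iZ-i\tau^{-1}F(\Re Z)-ie .
\end{equation}
For $e=0$, let $\mathcal Z(\tau,\sigma;a)$ be the solution with value $a$ at time $\sigma$.

\begin{Lem}\label{L:ode}
There is $\rho_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $|a|\le\rho_0$ and $\tau,\sigma\ge1$, then $|\mathcal Z(\tau,\sigma;a)|\le2|a|$. On this ball, the maps $\mathcal Z(\tau,\sigma;\cdot)$ and $\Phi_{\pm\log\tau}$ have $C^{1,2/3}$ norms $O(\max(\tau,\sigma)^{\nu/2})$.
\item[(ii)] If $Z$ solves \eqref{ode} on $I=[T,2T]$, where $T\ge1$ and $|Z|\le\rho\le\rho_0$, then for $\tau,\sigma\in I$
\[
\big|e^{-i\tau}Z(\tau)-\Phi_{\log(\tau/\sigma)}(e^{-i\sigma}Z(\sigma))\big|\lesssim\rho/T+\|e\|_{L^1(I)} .
\]
\item[(iii)] For $|a|\le\rho_0/2$ there is a solution $Z(\tau;a)$ of \eqref{ode} with $e=0$ such that, for $\tau\ge1$,
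\[
|Z(\tau;a)-e^{i\tau}\Phi_{\log\tau}(a)|\lesssim|a|\tau^{-1+\delta},\qquad\|Z(\tau;\cdot)\|_{C^\alpha}\lesssim\tau^\delta .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The function $\frac12|Z|^2-\tau^{-1}G(\Re Z)$ has derivative $\tau^{-2}G(\Re Z)$. This proves the first bound. In the variables $e^{-i\tau}Z$ and $\log\tau$, both vector fields have derivative $O(\rho_0^p)$ and bounded $C^{1,2/3}$ norm. Apply Gronwall's inequality to the variational equation and to the difference of two such equations. The norms are then $O(\max(\tau,\sigma)^{C\rho_0^p}\log(2+\tau+\sigma))$, which suffices if $\rho_0$ is small.

(ii) This is the classical averaging argument. Put $\zeta=e^{-i\tau}Z$ and
\[
A(\theta,\zeta)=\int_0^\theta\big[e^{-i\theta'}F(\Re(e^{i\theta'}\zeta))-\Fa(\zeta)\big]d\theta' .
\]
The function $A$ is periodic in $\theta$, so $|A|\lesssim\rho$ and $|D_\zeta A|\lesssim1$. Hence $\tilde\zeta=\zeta+i\tau^{-1}A(\tau,\zeta)$ satisfies
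\[\partial_\tau\tilde\zeta=-i\tau^{-1}\Fa(\tilde\zeta)+O(\rho\tau^{-2}+|e|).\]
Gronwall's inequality concludes the proof.

(iii) For $T=2^k$ let $Z^T(\tau)=\mathcal Z(\tau,T;e^{iT}\Phi_{\log T}(a))$. By (ii), $|Z^{2T}(T)-Z^T(T)|\lesssim|a|/T$. By (i), it follows that
\begin{equation}\label{cau}
|Z^{2T}(\tau)-Z^T(\tau)|\lesssim|a|T^{-1+\delta}\qquad(1\le\tau\le T).
\end{equation}
Also, $a\mapsto Z^T(1)$ has $C^{1,2/3}$ norm $O(T^{3\delta})$. Since $\alpha=0.99\cdot\frac53$, interpolation bounds the $C^\alpha$ norm of $Z^{2T}(1)-Z^T(1)$ by $CT^{-0.01+4\delta}$. So $Z^T(1)$ converges in $C^\alpha$ to some $b(a)$. Set $Z(\tau;a)=\mathcal Z(\tau,1;b(a))$. The $C^\alpha$ bound follows from (i). For the other bound, sum \eqref{cau} over dyadic $T\ge\tau$ and apply (ii) to the first such $Z^T$.
\end{proof}

\section{Construction of the modified wave operator}\label{S3}

\subsection{Estimates for the external term}

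\begin{Prop}\label{P:prof}
Let $a_-\in B_\ep$ with $\ep\le\rho_0/2$. There is $U$ such that $(U,0)$ is admissible of size $C\ep$ and
\[|U-u_{\rm p}[a_-]|\lesssim\ep\J z^{-d/2-1/5}\qquad(t\le-1).\]
\end{Prop}

\begin{proof}
Let $[f]$ denote the $C^\alpha$ norm of $f$ on the unit ball centered at $(\tau,\xi)$. Put $W(\tau,\xi)=\Re Z(\tau;a_-(\xi))$, so that $\ddot W+W=\tau^{-1}F(W)$. Lemma \ref{L:ode}(iii) controls the dependence on $\xi$, and \eqref{ode} then controls the dependence on $\tau$. We obtain
\[
|W|\lesssim\ep\Lambda^{-10},\qquad[W]+[\dot W]\lesssim\ep\Lambda^{-10}\tau^\delta,\qquad[F(W)]\lesssim\ep\Lambda^{-10}\tau^{2\delta}.
\]

Let $\varrho_\tau(\xi)=\tau^{d/4}\varrho(\tau^{1/4}\xi)$ be a standard mollifier and put $\widetilde W=\varrho_\tau*W$, with convolution in $\xi$. For $k\ge1$, the kernels $\varrho_\tau^{(k)}=\tau^k\partial_\tau^k\varrho_\tau$ have integral zero and bounded $L^1$ norm. Thus $\widetilde W$ obeys the same bounds as $W$, and each further $\xi$-derivative costs a factor $\tau^{1/4}$. By \eqref{hyp},
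\begin{align*}
\tau^{1+d/2}\big(P(\tau^{-d/2}\widetilde W)-F(\tau^{-d/2}\widetilde W)\big)
={}&\varrho_\tau*F(W)-F(\widetilde W)+2\varrho_\tau^{(1)}*\dot W\\
&+\tau^{-1}\varrho^{(2)}_\tau*W-\tau^{-1}\big(\Delta_H+\tfrac{d(d-2)}4\big)\widetilde W .
\end{align*}
The terms on the first line are $O(\ep\Lambda^{-10}\tau^{-1/4+\delta})$. Those on the second are $O(\ep\Lambda^{-8}\tau^{-1/2+\delta})$, also in the norm $[\,\cdot\,]$.

Take a smooth $\vartheta$ with values in $[0,1]$, equal to $0$ on $[0,8]$ and to $1$ on $[16,\infty)$. Define
\[
U=\tau^{-d/2}\vartheta(\tau/\Lambda)\widetilde W\ \text{ for }t<-r,\qquad U=0\ \text{ otherwise}.
\]
Since $|t|-r\ge\tau/(2\Lambda)$, the support condition holds. The cutoff adds terms to the right-hand side above. They are supported where $\tau\sim\Lambda$, and their norm $[\,\cdot\,]$ is $O(\ep\Lambda^{-10}\tau^{1/4+\delta})$. Altogether, $\mathcal E=F(U)-PU$ satisfies
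\begin{equation}\label{Eb}
|\tau^{1+d/2}\mathcal E|\lesssim\ep\Lambda^{-8}\tau^{-1/5},\qquad[\tau^{1+d/2}\mathcal E]\lesssim\ep\Lambda^{-8}\tau^{2\delta}.
\end{equation}

Near the support of $U$ we have $\tau\gtrsim\Lambda$ and $\J z\sim\tau\Lambda$. Moreover $\Gamma^k\tau$ and $\Gamma^k\xi$ are $O(\Lambda)$ there for $k=1,2$. Therefore
\[
|D_Kf|\lesssim|K|\Lambda\sup[f],\qquad |D_K^2f|\lesssim|K|^\alpha\Lambda^2\sup[f],
\]
where the supremum is over points with comparable $\tau$ and $\Lambda$. This proves \eqref{A1}. With \eqref{Eb}, it also gives $|\mathcal E|\lesssim\ep\J z^{-1-d/2-1/5}$ and
\[
|D_K^2\mathcal E|\lesssim\ep\J z^{-1-d/2}\min\big(\J z^{-1/5},|K|^\alpha\J z^{2\delta}\big)\le\ep|K|^\beta\J z^{-1-d/2-1/165+2\delta}.
\]
The function $\J z^{-1-d/2-\sigma}$ lies in $\cN_\lambda$ when $\sigma>\lambda$. So \eqref{A2} follows.

Finally, for $\tau\ge16\Lambda$, Lemma \ref{L:ode}(iii) gives $|U-u_{\rm p}[a_-]|\lesssim\ep\Lambda^{-10}\tau^{-d/2-1/5}$. For $\tau\le16\Lambda$, both functions are $O(\ep|t|^{-d/2}\Lambda^{-8})$, and $\Lambda^2\gtrsim|t|$.
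\end{proof}

\subsection{Global solutions around an admissible pair}

The next proposition removes the growth of $\omega_\delta$ from \eqref{int}. Its proof is postponed to Section \ref{S4}.

\begin{Prop}\label{P:ray}
Let $1\le s\le\infty$ and $\|v\|_{\cX_\delta^\beta}\le\ep\le1$. Suppose that $Pv=\chi_s^{1+p}F(v)$ for $t>0$. Then $\|v\|_*\lesssim\ep$, uniformly in $s$. If $s=\infty$ and $\ep$ is small, there is a continuous $a_+$ such that \eqref{asym} holds for $v$.
\end{Prop}

\begin{Prop}\label{P:ex}
Let $(U,g)$ be admissible of sufficiently small size $\ep$. Then \eqref{veq} has a solution $v\in C(\R;H^1)\cap C^1(\R;L^2)$ with
\[\|v\|_{\cX_\delta^\beta}+\|v\|_*\lesssim\ep .\]
If $U=0$ and $g=0$ for $t<-1$, then $v=0$ for $t<-1$.
\end{Prop}

\begin{proof}
Choose $C_0\ge1$ with $\|\mathcal R\mathcal E\|_{\cX_\mu}+\|\mathcal R\mathcal E\|_{\cX_\delta^\beta}\le C_0\ep$, and put
\[
\mathcal B=\{v:\|v\|_{\cX_\mu}+\|v\|_{\cX_\delta^\beta}\le2C_0\ep\},\qquad\Psi_s(v)=\mathcal R\big(H(\chi_sv)+\mathcal E\big).
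\]
By Fatou's lemma, $\mathcal B$ is complete for the distance of $\cX_\mu$. By Lemma \ref{L:pt}, it is bounded and equicontinuous on compact sets.

There is $C_1\ge1$, independent of $\ep$ and $s$, with two properties. First, $\|\chi_1v\|_*\le C_1\ep$ for all $v\in\mathcal B$. Second, by Proposition \ref{P:ray}, every fixed point $v\in\mathcal B$ of $\Psi_s$ satisfies $\|v\|_*\le C_1\ep$. Put $M=2C_1\ep$ and take $\ep$ small. Lemmas \ref{L:en} and \ref{L:nl} and \eqref{prod} show that
\begin{equation}\label{con}
\Psi_s(v)\in\mathcal B,\qquad\|\Psi_s(v)-\Psi_{s'}(v')\|_{\cX_\mu}\le\tfrac12\|\chi_sv-\chi_{s'}v'\|_{\cY_\mu},
\end{equation}
whenever $v,v'\in\mathcal B$ and $\|\chi_sv\|_*,\|\chi_{s'}v'\|_*\le M$. In particular, $\Psi_1$ has a fixed point in $\mathcal B$.

We now increase $s$. Fix $\bar s<\infty$. By equicontinuity there is $\eta>0$ such that, for $v,v'\in\mathcal B$ and $1\le s\le\bar s$,
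\[\|v-v'\|_{\cX_\mu}\le\eta\quad\Longrightarrow\quad\|\chi_s(v-v')\|_*\le C_1\ep.\]
Let $v'\in\mathcal B$ be a fixed point of $\Psi_{s'}$, and let $s\in[s',\bar s]$ satisfy $2C_0\ep\|\chi_s-\chi_{s'}\|_\infty\le\eta$. By \eqref{con}, $\Psi_s$ is a contraction of $\{v\in\mathcal B:\|v-v'\|_{\cX_\mu}\le\eta\}$ into itself. The allowed step $s-s'$ does not depend on $s'$. Hence $\Psi_s$ has a fixed point $v_s\in\mathcal B$ for every $s\ge1$, and $\|v_s\|_*\le C_1\ep$.

Along a sequence $s\to\infty$, the functions $v_s$ converge locally uniformly. The limit $v$ solves \eqref{veq} and obeys the same bounds. Since $|\phi|\le2|t|$, Lemma \ref{L:en}(ii) applied to $S_hv$ shows that the energy of $v$ is bounded on bounded time intervals. Continuity in time follows from the linear theory, because $Pv\in L^2_{\rm loc}(\R;L^2)$.

Finally, if $U=0$, then $v_s=\mathcal R(V_sv_s+g)$ with a matrix $V_s$ satisfying $|V_s|\lesssim M^p\J z^{-1}$. The Neumann series converges in $\cY_\mu$. Each of its terms vanishes for $t<-1$ if $g$ does.
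\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first settle uniqueness.

\begin{Lem}\label{L:uniq}
Fix $C>0$ and let $\ep$ be small. Suppose $|a|,|a'|\le C\ep\J\xi^{-d/2}$. Let $u,u'$ be solutions such that $u-u_{\rm p}[a]$ and $u'-u_{\rm p}[a']$ are $O(\J z^{-d/2-\nu})$ for $t\le-1$. Then $u=u'$ if and only if $a=a'$. The same holds for $t\ge1$.
\end{Lem}

\begin{proof}
Suppose that $a=a'$, and put $f=u-u'$. Then $\|f(t)\|_2=O(|t|^{-\nu})$. For $t\le-T$ with $T$ large, we have $Pf=Vf$ with $\|V(t)\|_\infty\lesssim\ep^p/|t|$. A free wave tending to $0$ in $L^2$ vanishes, so
\[
f(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt{1-\Delta})}{\sqrt{1-\Delta}}V(s)f(s)\,ds .
\]
Thus $\sup_{t\le-T}|t|^\nu\|f(t)\|_2$ is at most $C'\ep^p/\nu$ times itself. Hence $f=0$ for $t\le-T$, and therefore for all $t$.

Conversely, suppose that $u=u'$, and fix $\xi$. Comparing the two profiles at $\tau$ and at $\tau+\pi/2$ gives $\Phi_{\log\tau}(a)-\Phi_{\log\tau}(a')=O(\tau^{-\nu})$. By Lemma \ref{L:ode}(i), $a-a'=O(\tau^{-\nu/2})$, so $a=a'$.
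\end{proof}

Now let $U$ be given by Proposition \ref{P:prof} and $v$ by Proposition \ref{P:ex}. Then $u=U+v$ is a solution of \eqref{KG} satisfying \eqref{decay}. By \eqref{om} and Lemma \ref{L:pt}, $|v|\lesssim\ep\J z^{-d/2-\nu}$ for $t\le0$. Together with Proposition \ref{P:prof}, this gives the required asymptotics. Uniqueness is Lemma \ref{L:uniq}. \qed

\section{Construction of the modified inverse wave operator}\label{S4}

\subsection{Proof of Proposition \ref{P:ray}}

Outside $\{t\ge r+1\}$, the bound $|v|\lesssim\ep\J z^{-d/2}$ follows from \eqref{om} and Lemma \ref{L:pt}. The set $\{t\ge r+1\}$ is covered by the rays
\[z=\tau(\Lambda,\xi),\qquad\tau\ge\Lambda,\]
on which $\J z\sim\tau\Lambda\le\tau^2$. Fix $\xi$, and put $w=\tau^{d/2}v$ and $\ep_\xi=\ep\Lambda^{-d/2}$.

\emph{Step 1: an equation on dyadic intervals.} For $k\ge0$ put
\[T_k=2^k\Lambda,\qquad h=T_k^{-1/4},\qquad w_k=\tau^{d/2}S_hv.\]
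On $[T_k,4T_k]$, \eqref{int} gives
\begin{equation}\label{wk}
|w|+|w_k|\lesssim\ep_\xi T_k^{2\delta},\qquad|w-w_k|\lesssim\ep_\xi T_k^{-1/40+2\delta}.
\end{equation}
The points $e^Kz$ with $|K|\le1$ lie in $\{t>0\}$, so $PS_hv=S_h(\chi_s^{1+p}F(v))$ on the ray. By \eqref{F} and \eqref{int},
\[
\tau^{d/2}\big|S_h(\chi_s^{1+p}F(v))-\chi_s^{1+p}F(S_hv)\big|\lesssim\ep_\xi T_k^{-1-1/40+6\delta}.
\]
By \eqref{Sh}, $\tau^{-2}|\Delta_Hw_k|\lesssim\ep_\xi T_k^{-3/2+2\delta}$. Hence \eqref{hyp} yields, on $[T_k,4T_k]$,
\begin{equation}\label{wode}
\ddot w_k+w_k=\tau^{-1}\chi_s^{1+p}F(w_k)+e_k,\qquad|e_k|\lesssim\ep_\xi T_k^{-1-1/50}.
\end{equation}
In particular, $|\ddot w_k+w_k|\lesssim\ep_\xi T_k^{-1+6\delta}$.

Put $Z_k=w_k-i\dot w_k$. On an interval of length at least $1$, every $C^2$ function $y$ satisfies $|\dot y|\lesssim\sup|y|+\sup|\ddot y+y|$. Apply this to $w_k$ and to $w_{k+1}-w_k$, using \eqref{wk}. Apply it also to $w_0$ on $[\Lambda,2\Lambda]$, where $t-r\le2$ and \eqref{ext} is available. We obtain
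\begin{equation}\label{jump}
|Z_k|\lesssim\ep_\xi T_k^{2\delta},\qquad|(Z_{k+1}-Z_k)(T_{k+1})|\lesssim\ep_\xi T_k^{-1/50},\qquad|Z_0(\Lambda)|\lesssim\ep_\xi\Lambda^{-1/50}.
\end{equation}

\emph{Step 2: the uniform bound.} Since $F=\nabla G$, \eqref{wode} implies
\[
\partial_\tau\Big(\tfrac12|Z_k|^2-\tau^{-1}\chi_s^{1+p}G(w_k)\Big)=\dot w_k\cdot e_k-\partial_\tau(\tau^{-1}\chi_s^{1+p})\,G(w_k).
\]
Here $|\partial_\tau(\tau^{-1}\chi_s^{1+p})|\lesssim\tau^{-2}$ and $|G(w_k)|\lesssim\ep_\xi^2T_k^{8\delta}$. Define $Z=Z_k$ on $[T_k,T_{k+1})$. By \eqref{wode} and \eqref{jump}, $|Z|^2$ changes by $O(\ep_\xi^2T_k^{-1/50+2\delta})$ on $[T_k,T_{k+1}]$, including the jump at the right end. Summing over $k$ and using \eqref{wk}, we get
\begin{equation}\label{Zb}
|Z(\tau)|+|w(\tau)|\lesssim\ep\Lambda^{-d/2-1/120}\qquad(\tau\ge\Lambda).
\end{equation}
This proves $\|v\|_*\lesssim\ep$.

\emph{Step 3: the final state.} Let $s=\infty$ and let $\ep$ be small. Put
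\[a_k=\Phi_{-\log T_k}\big(e^{-iT_k}Z(T_k)\big).\]
Lemma \ref{L:ode}(i) and (ii), with \eqref{wode}--\eqref{Zb}, give $|a_{k+1}-a_k|\lesssim\ep_\xi T_k^{-1/50+\delta}$. Each $a_k$ is continuous in $\xi$, so the sequence converges uniformly to a continuous $a_+$. By \eqref{Zb}, $|a_+|\lesssim\ep\Lambda^{-d/2-1/120}$. Using Lemma \ref{L:ode} once more, we find
\[
|Z(\tau)-e^{i\tau}\Phi_{\log\tau}(a_+)|\lesssim\ep_\xi\tau^{-1/50+2\delta}\qquad(\tau\ge\Lambda).
\]
With \eqref{wk} and $\J z\lesssim\tau^2$, this gives $|v-u_{\rm p}[a_+]|\lesssim\ep\J z^{-d/2-1/120}$ for $\tau\ge\Lambda$.

In the rest of $\{t\ge1\}$ we have $r\ge t-1$, so \eqref{ext} applies to $v$. There, either $u_{\rm p}[a_+]=0$ or $\Lambda^2\ge t$. In the latter case $|u_{\rm p}[a_+]|\lesssim\ep t^{-d/2-1/240}$. This proves \eqref{asym}. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $u$ be the local solution on $[-2,1]$. Take a smooth $\vartheta(t)\in[0,1]$ with $\vartheta=0$ for $t\le-1$ and $\vartheta=1$ for $t\ge0$. Then $P(\vartheta u)=F(\vartheta u)+g$, where
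\begin{equation}\label{g}
g=2\vartheta'u_t+\vartheta''u+\vartheta F(u)-F(\vartheta u)
\end{equation}
is supported in $\{-1\le t\le0\}$. By Lemma \ref{L:loc} below, $\|\J z^3g\|_{H^\beta(\R^{1+d})}\lesssim\ep$.

The coefficients of $\Gamma$ grow linearly, and $\J z^{1/2}\omega_\lambda^{-1}\lesssim\J z$ for $\lambda=\delta,\mu$. Hence
\[
\|D_K^2f\|_{\cN_\delta}\lesssim|K|^\sigma\|\J z^3f\|_{H^\sigma}
\]
for $\sigma=0$ and $\sigma=2$, and by interpolation for $\sigma=\beta$. Thus $(0,g)$ is admissible of size $C\ep$.

Let $v$ be given by Proposition \ref{P:ex}. The functions $v$ and $\vartheta u$ solve the same equation and vanish for $t<-1$, so they coincide for $t\le1$. Therefore $v$ extends $u$ to $t\ge0$ and satisfies \eqref{decay} there. Proposition \ref{P:ray} provides $a_+$, which is unique by Lemma \ref{L:uniq}. Negative times follow by reflection in $t$. \qed

\subsection{Construction of the modified scattering operator}

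\begin{proof}[Proof of Theorem \ref{T3}]
The solution of Theorem \ref{T1} is $u=U+v$, where $\|v\|_{\cX_\delta^\beta}\lesssim\ep$ and $U=0$ for $t>0$. So Proposition \ref{P:ray} applies with $s=\infty$ and provides $a_+$. It is unique by Lemma \ref{L:uniq}.

Suppose that $\mathcal Sa_-=\mathcal Sa_-'$. By Lemma \ref{L:uniq} for $t\ge1$, the two solutions coincide. The same lemma for $t\le-1$ then gives $a_-=a_-'$.
\end{proof}

\appendix
\section{Regularity of the local solution}

\begin{Lem}\label{L:loc}
Under the assumptions of Theorem \ref{T2}, the solution exists on $[-2,1]$, and the function \eqref{g} satisfies $\|\J z^3g\|_{H^\beta(\R^{1+d})}\lesssim\ep$.
\end{Lem}

\begin{proof}
Let $m\le4$, and let $f\in H^2(\R^m)$ satisfy $\|f\|_\infty+\|f\|_{H^2}\lesssim1$. For $|y|\le1$, \eqref{F} and the embedding $H^1\subset L^{10/3}$ give
\begin{align*}
\|F(f(\cdot+y))+F(f(\cdot-y))-2F(f)\|_2&\lesssim|y|^2\|f\|_{H^2}+|y|^{5/3}\|\nabla f\|_{10/3}^{5/3}\\
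&\lesssim|y|^{5/3}\|f\|_{H^2}.
\end{align*}
Since $\beta<5/3$, it follows that
\begin{equation}\label{Hb}
\|F(f)\|_{H^\beta}\lesssim\|f\|_{H^2}.
\end{equation}

Consider data of small norm $\ep'$ in $H^3\times H^2$. A contraction in the energy norm, on a ball of $L^\infty(H^2\times H^1)$, gives a solution on $[-2,1]$ of size $O(\ep')$. By \eqref{Hb} with $m=d$ and the linear estimate, $(u,u_t)$ is $O(\ep')$ in $L^\infty(H^{\beta+1}\times H^\beta)$. The equation then shows that $u_{tt}$ is $O(\ep')$ in $L^\infty L^2$, and that
\[u_{ttt}=\Delta u_t-u_t+F'(u)u_t\]
is $O(\ep')$ in $L^\infty H^{\beta-2}$. By Plancherel's theorem, $L^2_tH^\beta_x\cap H^2_tH^{\beta-2}_x\subset H^\beta(\R^{1+d})$. So the first two terms of \eqref{g} are $O(\ep')$ in $H^\beta(\R^{1+d})$. The last two are as well, by \eqref{Hb} with $m=d+1$ applied to time cutoffs of $u$.

It remains to insert the weight. For $k\in\mathbf Z^d$, finite speed of propagation shows that on $[-2,1]\times(k+[-1,1]^d)$ the solution agrees with the solution whose data are cut off to a fixed neighborhood of $k$. The norms $\ep_k$ of these data satisfy $\sum_k\J k^6\ep_k^2\lesssim\ep^2$. Summing the local estimates with a partition of unity completes the proof.
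\end{proof}

\end{document}
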